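\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wopt}{w_{\mathrm{opt}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The optimal Hardy probability of every bipartite pure state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest probability with which an arbitrary bipartite pure state, of finite or infinite Schmidt rank, displays Hardy's nonlocality. Among all two-outcome measurements, it is optimal to group the Schmidt vectors into pairs and to perform the best two-qubit test in each pair. The optimum is therefore the weight of a maximum matching of the Schmidt coefficients. The same holds for Hardy's ladder with any number of steps. As applications, we obtain the exact optimum for the two-mode squeezed vacuum, for asymptotically many copies of a two-qubit state, and for states assisted by maximal entanglement.
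\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantum correlations can be told apart from local ones \cite{Bell} by an inequality, such as that of Clauser, Horne, Shimony and Holt (CHSH) \cite{CHSH}, or by the logical argument of Hardy \cite{Hardy}. In the latter, three joint outcomes never occur. A fourth one, which every local theory then forbids, occurs with a probability $w$. The two tests are closely related \cite{Braun,Seiler}: under Hardy's three constraints the CHSH value is $\mathcal S=2+4w$.

How large can $w$ be for a given state? For two qubits the answer goes back to Hardy \cite{Hardy}. Seiler, Strohm and Schleich \cite{Seiler} derived it geometrically, without assuming that the two parties measure symmetrically. For a pure state of concurrence $\C$ it reads
\begin{equation}\label{eq:w2}
 w_2(\C)=\frac{\C^2(1-\C)}{(2-\C)^2}.
\end{equation}

In higher dimensions, the optimum over \emph{all} states is known. It is the two-qubit value $(5\sqrt5-11)/2$, as shown for qutrits in Ref.~\cite{Seshadreesan} and in general by Rabelo, Law and Scarani \cite{Rabelo}. For a \emph{given} pure state, one knows that $w$ vanishes if all Schmidt coefficients are equal \cite{Ghosh}, and that two unequal coefficients suffice for $w>0$ (see, for example, Ref.~\cite{Steffinlongo}). To our knowledge, the optimum itself has not been determined beyond two qubits. The proof of Ref.~\cite{Rabelo} splits the measurements into qubit blocks. These blocks need not be aligned with the Schmidt basis, so that this reduction loses track of the given Schmidt coefficients.

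Here we solve this problem for every bipartite pure state. We also solve it for the ladder version of Hardy's argument, which Boschi \emph{et al.} \cite{Boschi} worked out for two qubits. All measurements have two outcomes. The many-outcome paradox of Ref.~\cite{Chen} imposes different constraints and is not our subject.

The optimal measurements act on pairs of Schmidt vectors. Gisin and Peres \cite{GisinPeres} used measurements of this type for the CHSH inequality, and Liang and Doherty \cite{Liang} applied them to several copies of a state. Our contribution is the proof that, under Hardy's constraints, no other measurement does better. Pairings of eigenvalues also solve the matrix problem of Bloomfield and Watson \cite{Bloomfield}. Closest to our method is the work of Huang \cite{Huang} on the Marcus--de Oliveira conjecture, in which stationarity likewise produces commuting families of matrices, and rotations about their common eigenvectors conserve the objective. We use no result of these two works.

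\subsection{Hardy scenario and pairing formula}

Fix an integer $K\ge1$. One party chooses among the measurements $A_0,\dots,A_K$ and the other among $B_0,\dots,B_K$, each with outcomes $\pm1$. We require
\begin{align}
 \pr(A_0=1,B_0=1)&=0,\label{eq:c1}\\
 \pr(A_k=1,B_{k-1}=-1)=\pr(A_{k-1}=-1,B_k=1)&=0,\qquad k=1,\dots,K,\label{eq:c2}
\end{align}
and ask for the probability $w=\pr(A_K=1,B_K=1)$. Hardy's original scenario is the case $K=1$. In a local theory, the values $A_K=B_K=1$ propagate by Eq.~\eqref{eq:c2} down to $A_0=B_0=1$, which Eq.~\eqref{eq:c1} excludes. Such a theory therefore predicts $w=0$.

Now let the parties share the state
\begin{equation}\label{eq:state}
 \ket\Psi=\sum_{i=1}^{d}\sigma_i\ket i\ket i,\qquad \sigma_i>0,\qquad\sum_i\sigma_i^2=1,
\end{equation}
with Schmidt rank $d\le\infty$. We denote by $\wopt(\Psi)$ the supremum of $w$ over all local two-outcome measurements, projective or not, that obey Eqs.~\eqref{eq:c1} and \eqref{eq:c2}. With $\kappa=2K+1$, we define the weight
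\begin{equation}\label{eq:f}
 f(a,b)=\left(\frac{ab^{\kappa}-a^{\kappa}b}{a^{\kappa}+b^{\kappa}}\right)^{2},
\end{equation}
which for $a^2+b^2=1$ is the two-qubit probability of Refs.~\cite{Hardy,Boschi}. A \emph{pairing} $\mathcal P$ is a collection of disjoint pairs of indices, which need not cover all indices. Our main result is that, for every $K$ and every state \eqref{eq:state},
\begin{equation}\label{eq:main}
 \boxed{\;\wopt(\Psi)=W(\sigma)\equiv\max_{\mathcal P}\sum_{\{i,j\}\in\mathcal P}f(\sigma_i,\sigma_j)\;}
\end{equation}
and that explicit projective measurements attain this value. For finite $d$, Edmonds' matching algorithm \cite{Edmonds} finds the best pairing in polynomial time.

\subsection{Outline}

Section~\ref{sec:reduction} condenses the constraints into one orthogonality relation and constructs measurements that reach $W(\sigma)$. In Sec.~\ref{sec:geometry} we study the manifold defined by this relation, and in Sec.~\ref{sec:optimization} we prove the upper bound. Section~\ref{sec:special} evaluates the formula for several families of states, and Sec.~\ref{sec:conclusion} concludes.

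Three appendices complete the proof. Appendix~\ref{app:analytic} provides analytic eigenvectors, Appendix~\ref{app:variation} contains the calculation of two variations, and Appendix~\ref{app:infinite} passes from finite to infinite Schmidt rank.

\section{Reduction to a single constraint}\label{sec:reduction}

We begin by translating the constraints into matrix equations, from which all measurements except $A_K$ and $B_K$ can be eliminated. This gives the lower bound in Eq.~\eqref{eq:main} and a convenient form of the remaining problem.

\subsection{Probabilities in the Schmidt basis}

Compressing the measurement operators to the span of the Schmidt vectors does not change any probability. Hence we may work on this span, and local ancillas are included automatically. Let $\hat A_k$ be the operator for the outcome $A_k=1$, and let $\hat B_k$ be the transpose, in the Schmidt basis, of the operator for $B_k=1$. Both lie between $0$ and $1$. We set
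\begin{equation}
 D=\diag(\sigma_1,\sigma_2,\dots),\qquad G=D^{\kappa},
\end{equation}
and write $\|\cdot\|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix. For positive operators $\hat A$ and $\hat B$ we have
\begin{equation}
 \bra\Psi\hat A\otimes\hat B^{T}\ket\Psi=\tr(\hat AD\hat BD)=\|\hat A^{1/2}D\hat B^{1/2}\|^2,
\end{equation}
which vanishes exactly when $\hat AD\hat B=0$. Equations~\eqref{eq:c1} and \eqref{eq:c2} thus read
\begin{equation}\label{eq:cmatrix}
 \hat A_0D\hat B_0=0,\qquad \hat A_kD=\hat A_kD\hat B_{k-1},\qquad D\hat B_k=\hat A_{k-1}D\hat B_k .
\end{equation}

\subsection{Elimination of the intermediate measurements}

From Eq.~\eqref{eq:cmatrix} we obtain
\begin{equation}
 \hat A_kD^{2k+1}\hat B_k=\hat A_kD\,\bigl(\hat A_{k-1}D^{2k-1}\hat B_{k-1}\bigr)^\dagger D\hat B_k,
\end{equation}
and therefore, by induction,
\begin{equation}\label{eq:single}
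 \hat A_K\,G\,\hat B_K=0.
\end{equation}

Conversely, suppose that $\hat A_kD^{2k+1}\hat B_k=0$. Choose $\hat A_{k-1}$ as the projector onto the closed range of $D\hat B_k$, and $\hat B_{k-1}$ as the projector onto the closed range of $D\hat A_k$. Then the last two relations in Eq.~\eqref{eq:cmatrix} hold, and $\hat A_{k-1}D^{2k-1}\hat B_{k-1}=0$. Descending from $k=K$, we extend any solution of Eq.~\eqref{eq:single} to a solution of all constraints. Hence $\wopt$ is the supremum of $\tr(\hat A_KD\hat B_KD)$ under the single constraint \eqref{eq:single}.

\subsection{Measurements associated with a pairing}

For a pair $\{i,j\}$ with $a=\sigma_i$ and $b=\sigma_j$, consider the unit vectors
\begin{equation}\label{eq:vectors}
 r=\frac{b^{\kappa/2}\ket i-a^{\kappa/2}\ket j}{\sqrt{a^\kappa+b^\kappa}},\qquad
 s=\frac{b^{\kappa/2}\ket i+a^{\kappa/2}\ket j}{\sqrt{a^\kappa+b^\kappa}} .
\end{equation}
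They satisfy $r^\dagger Gs=0$ and $|r^\dagger Ds|^2=f(a,b)$. Given a pairing, we take $\hat A_K=\sum rr^\dagger$ and $\hat B_K=\sum ss^\dagger$, with one term for each pair. These projectors obey Eq.~\eqref{eq:single}, and their probability $w$ is the total weight of the pairing. Thus $\wopt\ge W(\sigma)$.

\subsection{Formulation in terms of isometries}\label{sec:isometries}

It remains to prove $\wopt\le W(\sigma)$. Until the end of Sec.~\ref{sec:optimization} we take $d$ finite. The normalization of the $\sigma_i$ plays no role and is dropped.

Let $m$ be the rank of $\hat B_K$. For $m=0$ or $m=d$ we have $w=0$, so let $0<m<d$. Let the columns of the $d\times m$ matrix $S$ be an orthonormal basis of the range of $\hat B_K$. Let the columns of the $d\times(d-m)$ matrix $R$ be an orthonormal basis of the orthogonal complement of the range of $GS$. Then $\hat B_K\le SS^\dagger$ and, by Eq.~\eqref{eq:single}, $\hat A_K\le RR^\dagger$. It therefore suffices to bound, for each $m$, the function
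\begin{equation}\label{eq:wN}
 w=\|N\|^2,\qquad N\equiv R^\dagger DS,
\end{equation}
on the compact set
\begin{equation}\label{eq:F}
 \mathcal F=\{(R,S):\ R^\dagger R=1,\ S^\dagger S=1,\ R^\dagger GS=0\}.
\end{equation}

Eliminating $RR^\dagger$ gives
\begin{equation}\label{eq:wS}
 w=\|DS\|^2-\tr\bigl[S^\dagger DGS\,(S^\dagger G^2S)^{-1}S^\dagger GDS\bigr],
\end{equation}
which is jointly continuous in the isometry $S$ and in the positive numbers $\sigma_i$. The maximum of $w$ is thus continuous in $\sigma$, and so is $W(\sigma)$. Consequently, we only need to treat a dense set of $\sigma$. We assume that
\begin{equation}\label{eq:generic}
 \det\begin{pmatrix}1&\xi_i&\xi_i^\kappa\\1&\xi_j&\xi_j^\kappa\\1&\xi_k&\xi_k^\kappa\end{pmatrix}\ne0
\end{equation}
for all distinct indices $i,j,k$ and all choices of the signs in $\xi_l=\pm\sigma_l$. This assumption only removes the zeros of finitely many nonzero polynomials.

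\section{Geometry of the admissible measurements}\label{sec:geometry}

We now describe the stationary points of $w$ on $\mathcal F$. Stationarity turns out to mean that two matrices, which depend on an auxiliary parameter, commute. The same two matrices generate motions on $\mathcal F$ that leave $w$ unchanged.

\subsection{Stationary points}

The variations $(RX,0)$, $(0,SX)$ and $(0,GRX)$, with matrices $X$ of suitable size, change the three constraints in Eq.~\eqref{eq:F} separately and arbitrarily to first order. Hence $\mathcal F$ is a smooth manifold, and its tangent vectors are the solutions of the linearized constraints. In particular, every $(d-m)\times m$ matrix $V$ defines a tangent vector
\begin{equation}\label{eq:tangent}
 \dot R=-GS(S^\dagger G^2S)^{-1}V^\dagger,\qquad \dot S=GR(R^\dagger G^2R)^{-1}V,
\end{equation}
which we call the direction $V$.

The ranges of $R$ and $GS$ are orthogonal complements of each other, and so are those of $S$ and $GR$. Therefore, there are unique square matrices $L_1$ and $L_2$, depending smoothly on $(R,S)$, such that
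\begin{equation}\label{eq:L}
 DS=RN+GSL_2,\qquad DR=SN^\dagger+GRL_1 .
\end{equation}
In the direction $V$ we then find
\begin{equation}\label{eq:first}
 \dot N=L_1^\dagger V-VL_2,\qquad \dot w=2\re\tr(E^\dagger V),\qquad E\equiv L_1N-NL_2^\dagger .
\end{equation}
At a maximum $E$ vanishes, and we write
\begin{equation}\label{eq:Gamma}
 \Gamma\equiv L_1N=NL_2^\dagger .
\end{equation}

\subsection{Stationarity is a commutation relation}

To treat both parties at once, we introduce $Y=\diag(R,S)$, $\bL=\diag(L_1,L_2)$ and
\begin{equation}
 \bD=\begin{pmatrix}0&D\\D&0\end{pmatrix},\quad
 \bG=\begin{pmatrix}0&G\\G&0\end{pmatrix},\quad
 \bN=\begin{pmatrix}0&N\\N^\dagger&0\end{pmatrix},\quad
 \bE\equiv\bL\bN-\bN\bL^\dagger=\begin{pmatrix}0&E\\-E^\dagger&0\end{pmatrix}.
\end{equation}
The matrices $\bD$ and $\bG$ commute, and $Y^\dagger\bG Y=0$. For a complex parameter $g$ with $|g|<\min_i\sigma_i^\kappa$ we define the $d\times d$ matrices
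\begin{equation}\label{eq:MHZ}
 M=Y^\dagger\bG(\bG-g)^{-1}Y,\qquad H=\bN+g\bL,\qquad Z=\bN M .
\end{equation}
For real $g$ the matrix $M$ is positive definite, because $\bG(\bG-g)^{-1}$ is.

In this notation Eq.~\eqref{eq:L} becomes
\begin{equation}\label{eq:YH}
 \bD Y=YH+(\bG-g)Y\bL .
\end{equation}
Multiplication by $Y^\dagger\bG(\bG-g)^{-1}$ yields $MH=Y^\dagger\bG(\bG-g)^{-1}\bD Y$. Comparing this identity with its adjoint at $\bar g$, we find
\begin{equation}\label{eq:MH}
 MH=(\bN+g\bL^\dagger)M .
\end{equation}
For real $g$, both $MH$ and $MZ=M\bN M$ are Hermitian. Hence $H$ and $Z$ are self-adjoint with respect to the scalar product $x^\dagger Mx'$. Moreover, Eq.~\eqref{eq:MH} gives
\begin{equation}\label{eq:commutator}
 [H,Z]=\bigl[(\bN+g\bL)\bN-\bN(\bN+g\bL^\dagger)\bigr]M=g\,\bE M .
\end{equation}
These identities hold everywhere on $\mathcal F$. At a maximum, $H$ and $Z$ commute for all $g$.

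\subsection{Motions that conserve the probability}\label{sec:flow}

Fix a real $g\neq0$ in the allowed range, a real number $\theta$ and a real polynomial $\varphi$. At each point of $\mathcal F$ the matrix
\begin{equation}\label{eq:X}
 X=M\,\varphi(H+\theta Z)
\end{equation}
is Hermitian. With its upper right block $X_{12}$, the direction $V=\ii X_{12}$ defines a smooth vector field on $\mathcal F$. Along this field, Eqs.~\eqref{eq:first} and \eqref{eq:commutator} give
\begin{equation}\label{eq:conserved}
 \dot w=-\ii\tr(\bE X)=-\frac{\ii}{g}\tr\bigl([H+\theta Z,Z]\,\varphi(H+\theta Z)\bigr)=0,
\end{equation}
where the last step is the cyclicity of the trace. Thus $w$ is constant on every integral curve. In particular, the integral curve through a global maximum consists of global maxima.

\section{Optimization of the probability}\label{sec:optimization}

With these tools we can prove the upper bound. We select a particular global maximum and show that the eigenvalues of $H$ are affine functions of $g$ there. This property forces the measurements to split into pairs.

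\subsection{Selection of a maximum}

The global maxima of $w$ form a compact subset of $\mathcal F$. From now on, $(R,S)$ is a point of this subset at which the auxiliary function
\begin{equation}
 \Lambda=\ln\det(S^\dagger G^2S)
\end{equation}
is largest. By Sec.~\ref{sec:flow}, we have $\dot\Lambda=0$ at this point along each of the vector fields built from Eq.~\eqref{eq:X}.

In Appendix~\ref{app:analytic} we deduce from Rellich's theorem that, in a disk around $g=0$, there are holomorphic vectors $x^{(j)}(g)$ and functions $h_j(g)$, $z_j(g)$ with
\begin{equation}\label{eq:branches}
 Hx^{(j)}=h_jx^{(j)},\qquad Zx^{(j)}=z_jx^{(j)},\qquad j=1,\dots,d .
\end{equation}
For real $g$ the eigenvalues are real and $x^{(j)\dagger}Mx^{(k)}=\delta_{jk}$.

We call a real number $t\ne0$ in this disk \emph{regular} if $(h_j,z_j)=(h_k,z_k)$ holds at $t$ only when it holds identically, and if $z_j(t)=0$ only when $z_j$ vanishes identically. All real points of the disk outside a discrete set are regular.

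\subsection{Variation along a common eigenvector}

Let $g\neq0$, and let $x$ be a common eigenvector of $H$ and $Z$ with eigenvalues $h$ and $z$. By Eqs.~\eqref{eq:MHZ} and \eqref{eq:MH}, the vector $y=Mx$ satisfies
\begin{equation}\label{eq:y}
 \bN y=zx,\qquad(\bN+g\bL^\dagger)y=hy .
\end{equation}
We split $y$ into its two blocks $y_1$ and $y_2$, and set $\lambda=1/g$ and $\mu=h/g$. The second equation then reads
\begin{equation}\label{eq:yblocks}
 L_1^\dagger y_1=\mu y_1-\lambda Ny_2,\qquad L_2^\dagger y_2=\mu y_2-\lambda N^\dagger y_1 .
\end{equation}
We further abbreviate
\begin{equation}
 \alpha_1=\|y_1\|^2,\quad\alpha_2=\|y_2\|^2,\quad\beta_1=\|N^\dagger y_1\|^2,\quad\beta_2=\|Ny_2\|^2,\quad
 \nu=y_1^\dagger Ny_2,\quad\gamma=y_1^\dagger\Gamma y_2 .
\end{equation}
Multiplying the two equations \eqref{eq:yblocks} by $y_2^\dagger N^\dagger$ and $y_1^\dagger N$, respectively, we obtain
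\begin{equation}\label{eq:scalars}
 \lambda\beta_2=\mu\bar\nu-\bar\gamma,\qquad\lambda\beta_1=\mu\nu-\gamma,
\end{equation}
and hence
\begin{equation}\label{eq:balance}
 2\ii\,\nu\im\mu=\lambda\beta_1-\bar\lambda\beta_2 .
\end{equation}

Now assume $z\ne0$, so that $\beta_1+\beta_2=\|\bN y\|^2>0$. Consider a smooth curve in $\mathcal F$, with parameter $\tau$, that leaves the maximum in the direction $V=\ii y_1y_2^\dagger$. Along it, $w(\tau)=w(0)+\tau^2\mathcal Q+o(\tau^2)$ with $\mathcal Q\le0$. Appendix~\ref{app:variation} shows that
\begin{equation}\label{eq:Q}
 \mathcal Q=4(\im\mu)^2\alpha_1\alpha_2-4(\im\lambda)^2\bigl(\alpha_1\beta_2+\alpha_2\beta_1-|\nu|^2\bigr)-\rho\,(\beta_1-\beta_2)^2,
\end{equation}
where $\rho=\|\lambda\bG(\bG-g)^{-1}Yx\|^2/(\beta_1+\beta_2)$. It also shows that, for real $g$,
\begin{equation}\label{eq:Lambdadot}
 \dot\Lambda=\frac{2\im\nu}{gz}.
\end{equation}
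The last term of Eq.~\eqref{eq:Q} is the obstacle to drawing a conclusion from $\mathcal Q\le0$. We remove it with the help of Eq.~\eqref{eq:Lambdadot}, which is the reason for introducing $\Lambda$.

\subsection{The eigenvalues are affine in the parameter}

Fix an index $j$, write $h=h_j$ and $z=z_j$, and let $t$ be regular. If $z$ vanishes identically, then Eq.~\eqref{eq:y} shows that $h(t)/t$ is an eigenvalue of $\bL^\dagger$. This matrix has finitely many eigenvalues and there are uncountably many regular $t$. Hence the holomorphic function $h(g)/g$ is constant.

Otherwise $z(t)\neq0$. Let $J$ be the set of indices $k$ with $(h_k,z_k)\equiv(h,z)$. At $g=t$, choose $\theta$ such that different pairs of eigenvalues give different numbers $h_k+\theta z_k$. Choose $\varphi$ equal to one at $h+\theta z$ and zero at the other numbers. At our maximum we then have
\begin{equation}
 \varphi(H+\theta Z)=\sum_{k\in J}x^{(k)}x^{(k)\dagger}M,\qquad
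 \ii X_{12}=\sum_{k\in J}\ii\,y_1^{(k)}y_2^{(k)\dagger}.
\end{equation}
Since $\dot\Lambda=0$ in this direction, Eq.~\eqref{eq:Lambdadot} implies that the values of $\im\nu$ for the vectors $x^{(k)}(t)$, $k\in J$, add up to zero. The unit sphere of their span is connected, and $\im\nu$ is continuous on it. Hence there are constants $\eta_k$, not all zero, such that
\begin{equation}
 x(g)=\sum_{k\in J}\eta_k\,x^{(k)}(g)
\end{equation}
has a real value of $\nu$ at $g=t$. For all complex $g$ near $t$, this vector is a common eigenvector with eigenvalues $h(g)$ and $z(g)\neq0$.

We now set $g=t+\ii\epsilon$ and let $\epsilon\to0$. The functions $\mu$ and $\lambda$ are holomorphic near $t$ and real on the real axis. With primes denoting derivatives at $t$, we thus have $\im\mu=\epsilon\mu'+O(\epsilon^3)$ and $\im\lambda=\epsilon\lambda'+O(\epsilon^3)$. Our choice of $x$ ensures $\im\nu=O(\epsilon)$. The real part of Eq.~\eqref{eq:balance} therefore gives
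\begin{equation}
 \beta_1-\beta_2=-\frac{2\im\mu\,\im\nu}{\re\lambda}=O(\epsilon^2).
\end{equation}
In particular, $\beta_1=\beta_2\equiv\beta>0$ at $g=t$, and $\rho$ stays bounded. The imaginary part of Eq.~\eqref{eq:balance} gives, at $g=t$,
\begin{equation}\label{eq:slope}
 \mu'\nu=\lambda'\beta .
\end{equation}
Because $\lambda'=-1/t^2$, neither $\mu'$ nor $\nu$ vanishes.

The last term of Eq.~\eqref{eq:Q} is now of order $\epsilon^4$. With Eq.~\eqref{eq:slope}, the other two terms factorize in the limit,
\begin{equation}\label{eq:product}
 0\ge\lim_{\epsilon\to0}\frac{\mathcal Q}{\epsilon^2}
 =4\mu'^2\left(\alpha_1-\frac{\nu^2}{\beta}\right)\left(\alpha_2-\frac{\nu^2}{\beta}\right).
\end{equation}
The Cauchy--Schwarz inequality, applied to $\nu=y_1^\dagger(Ny_2)=(N^\dagger y_1)^\dagger y_2$, shows that both brackets are nonnegative. Hence one of them is zero.

If the first bracket is zero, the equality case gives $Ny_2=(\beta/\nu)y_1$, where $y_1\ne0$ because $\nu\ne0$. Equations~\eqref{eq:yblocks} and \eqref{eq:slope} then yield
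\begin{equation}
 L_1^\dagger y_1=\left(\mu-\frac{\lambda\mu'}{\lambda'}\right)y_1=(\mu+t\mu')\,y_1=h'(t)\,y_1 .
\end{equation}
If the second bracket is zero, we find $L_2^\dagger y_2=h'(t)y_2$ in the same way. In either case $h'(t)$ is an eigenvalue of $\bL^\dagger$. Since this is true for every regular $t$, the derivative $h'$ is constant.

We have shown that $h_j(g)=\omega_j+c_jg$ for all $j$, with real constants $\omega_j$ and $c_j$. Thus, as polynomials in two independent variables $h$ and $g$,
\begin{equation}\label{eq:lines}
 \det(h-\bN-g\bL)=\prod_{j=1}^d(h-\omega_j-c_jg).
\end{equation}

\subsection{The maximum splits into pairs}

We use the following theorem of Motzkin and Taussky \cite{MotzkinTaussky}. If two Hermitian matrices $U$ and $U'$ are such that the eigenvalues of $hU+gU'$, counted with multiplicity, are fixed linear forms in $h$ and $g$, then $U$ and $U'$ commute.

We may assume $N\ne0$. Since $\bL\bN=\bN\bL^\dagger$, the matrix $\bL\bN$ is Hermitian and the range of $\bN$ is invariant under $\bL$. Let $\bN_0$ and $\bL_0$ be the restrictions to this range. Then $\bN_0^{-1}$ and $\bN_0^{-1}\bL_0=\bN_0^{-1}(\bL_0\bN_0)\bN_0^{-1}$ are Hermitian.

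The polynomial $\det(h-\bN_0-g\bL_0)$ divides the one in Eq.~\eqref{eq:lines}. It is therefore a product of some of its factors, and these have $\omega_j\neq0$ because $\bN_0$ is invertible. Dividing by $\det\bN_0$ and rescaling $h$ and $g$, we see that $h\bN_0^{-1}-g\bN_0^{-1}\bL_0$ has the eigenvalues $(h-c_jg)/\omega_j$. By the theorem, $\bN_0^{-1}$ and $\bN_0^{-1}\bL_0$ commute. Hence $\bN_0$ and $\bL_0$ have a common orthonormal eigenbasis with real eigenvalues.

Consider the basis vectors $(v_1,v_2)$ whose eigenvalue $\omega$ under $\bN_0$ is positive. These $\omega$ are the nonzero singular values of $N$, so that
\begin{equation}\label{eq:sum}
 w=\sum\omega^2 .
\end{equation}
The vectors $(v_1,-v_2)$ belong to negative eigenvalues and are orthogonal to all vectors under consideration. It follows that the blocks $v_2$ are nonzero and mutually orthogonal. The same is then true of the vectors $s=Sv_2$. With $r=Rv_1$ and the eigenvalue $c$ of $\bL_0$, Eq.~\eqref{eq:L} gives
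\begin{equation}
 (D-cG)\,s=\omega r,\qquad(D-cG)\,r=\omega s .
\end{equation}

The matrix $D-cG$ is diagonal. Hence $r$ and $s$ have the same support in the Schmidt basis. On this support $r_i=\pm s_i$, and the number $\xi_i=\pm\sigma_i$ with the same sign solves
\begin{equation}\label{eq:roots}
 \xi_i-c\,\xi_i^\kappa=\omega .
\end{equation}
By Eq.~\eqref{eq:generic}, at most two indices can satisfy this relation. On the other hand, $r^\dagger Gs=0$ requires both signs to occur. The support is therefore a pair, with $\xi_i=\sigma_i$ and $\xi_j=-\sigma_j$. Eliminating $c$ from the two equations \eqref{eq:roots}, we find
\begin{equation}\label{eq:omega}
 \omega^2=f(\sigma_i,\sigma_j).
\end{equation}

Finally, the pairs belonging to two different vectors $s$ and $\tilde s$ are disjoint. They cannot share exactly one index, since $s$ and $\tilde s$ are orthogonal. If they shared both, then $Gs$ and $G\tilde s$ would span the coordinate plane that contains $r\ne0$, which contradicts $R^\dagger GS=0$.

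By Eqs.~\eqref{eq:sum} and \eqref{eq:omega}, the maximum of $w$ is the weight of a pairing, and so it is at most $W(\sigma)$. This proves Eq.~\eqref{eq:main} for finite $d$. Appendix~\ref{app:infinite} extends it to $d=\infty$.

\section{Special states}\label{sec:special}

We now apply the pairing formula to Hardy's original scenario, $K=1$. Here the weight is
\begin{equation}\label{eq:fC}
 f(a,b)=\left(\frac{ab(b-a)}{a^2-ab+b^2}\right)^2=(a^2+b^2)\,w_2\!\left(\frac{2ab}{a^2+b^2}\right),
\end{equation}
and $2+4W(\sigma)$ is the largest CHSH value of the state under Hardy's constraints. For $d=2$ we recover Eq.~\eqref{eq:w2}. The function $w_2$ increases strictly up to $\C_*=3-\sqrt5$ and decreases strictly afterwards. Summing Eq.~\eqref{eq:fC} over a pairing thus also recovers the bound $w\le w_2(\C_*)=(5\sqrt5-11)/2$ of Ref.~\cite{Rabelo}.

\subsection{Small Schmidt rank}

For $a\le b$ we can write
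\begin{equation}
 \sqrt{f(a,b)}=a-\frac{a^3}{a^2-ab+b^2}=\frac{bu}{1-u},\qquad u=\frac{a(b-a)}{b^2}.
\end{equation}
The first form grows with $b$, and the second grows as $a$ approaches $b/2$. For $d=3$ it is therefore optimal to pair the largest coefficient with the one closest to half of it.

For $d=4$ the order of the coefficients no longer determines the pairing. Comparing the three sums shows that the best choice is $\{1,2\},\{3,4\}$ for $\sigma\propto(8,4,2,1)$, it is $\{1,3\},\{2,4\}$ for $\sigma\propto(5,4,3,2)$, and it is $\{1,4\},\{2,3\}$ for $\sigma\propto(13,12,11,10)$.

\subsection{Two-mode squeezed vacuum}

This state has the coefficients $\sigma_i=\sqrt{1-q^2}\,q^{i-1}$ with $0<q<1$. Two indices at distance $j$ form a pair of concurrence $\C_j=2q^j/(1+q^{2j})$. By Eq.~\eqref{eq:fC}, no pairing has a weight larger than
\begin{equation}\label{eq:winf}
 w_\infty(q)\equiv\max_{j\ge1}\,w_2(\C_j).
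\end{equation}
For the best $j$, we cut the indices into consecutive blocks of length $2j$ and pair the indices at distance $j$ within each block. This pairing uses all indices, and hence $\wopt=w_\infty(q)$.

\subsection{Many copies of a two-qubit state}

Let $\ket\psi$ have the Schmidt coefficients $0<a<b$, the ratio $q=a/b$ and the concurrence $\C=\C_1$. The coefficients of $n$ copies form levels $b^nq^i$ of multiplicity $\binom ni$. As before, Eq.~\eqref{eq:fC} bounds the optimum by $w_\infty(q)$ for every $n$. We claim that
\begin{equation}\label{eq:copies}
 \lim_{n\to\infty}\wopt(\psi^{\otimes n})=w_\infty(q).
\end{equation}

To see this, fix $j\geq1$ and $0<\eta<1$. For each $i$ with $|i-na^2|\le n^{2/3}$, form $\lfloor(1-\eta)\binom ni/(1+q^{2j})\rfloor$ pairs between the levels $i$ and $i+j$. The ratio $\binom n{i-j}/\binom ni$ tends to $q^{2j}$ uniformly for $|i-na^2|\le n^{2/3}+j$. For large $n$, each level therefore has enough members to make these pairs disjoint. The chosen levels carry asymptotically all of the binomial distribution, so the weight of this pairing tends to $(1-\eta)w_2(\C_j)$. Equation~\eqref{eq:copies} follows.

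We can now decide when collective measurements help. The concurrence $\C_2=\C^2/(2-\C^2)$ is smaller than $\C$ and increases with it. The difference $w_2(\C_2)-w_2(\C)$ is thus negative for $\C\le\C_*$, strictly increasing while $\C_2\le\C_*\le\C$, and positive for $\C_2\ge\C_*$. Its unique zero $\C_c$ in $(0,1)$ solves
\begin{equation}
 2\C^2(1+\C)(2-\C)^2=(2-\C^2)(4-3\C^2)^2
\end{equation}
and lies between $0.87$ and $0.88$.

For $\C\le\C_c$ we have $\C_2<\C_*$, and the maximum in Eq.~\eqref{eq:winf} is attained at $j=1$. In this range \emph{no number of copies improves on a single copy}. This is in contrast to the unconstrained CHSH value, which tends to $2\sqrt2$ for many copies of any entangled pure two-qubit state \cite{Liang}. For $\C_c<\C<1$, sufficiently many copies do increase the Hardy probability.

\subsection{Assistance by maximal entanglement}

Finally, let a state of finite Schmidt rank be supplemented by a maximally entangled state $\ket{\Phi_n}$ of rank $n$. Each $\sigma_i$ is then replaced by $n$ copies of $\sigma_i/\sqrt n$. For $i\ne j$, let $m_{ij}$ count the pairs that join a copy of $i$ to a copy of $j$. Suitable diagonal entries complete $m_{ij}/n$ to a doubly stochastic matrix, and they carry no weight because $f(a,a)=0$. By Birkhoff's theorem \cite{Birkhoff}, this matrix is a mixture of permutation matrices. Hence
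\begin{equation}
 \wopt(\Psi\otimes\Phi_n)\le\frac12\max_\pi\sum_if(\sigma_i,\sigma_{\pi(i)}),
\end{equation}
where $\pi$ runs over all permutations. For $n=2$ equality holds, since we can pair the first copy of $i$ with the second copy of $\pi(i)$.

One maximally entangled qubit pair is thus as useful as any larger maximally entangled state. It can increase the probability, although it shows no Hardy nonlocality on its own. For $\sigma=(3,2,1)/\sqrt{14}$, a cyclic permutation raises the optimum from $18/343\approx0.052$ to $211/3087\approx0.068$.

\section{Conclusion}\label{sec:conclusion}

We have extended the optimal Hardy probability from two qubits to all bipartite pure states and to ladders of any length. The optimum is the weight of the best pairing of the Schmidt coefficients, and the vectors \eqref{eq:vectors} determine measurements that reach it. Generalized measurements, local ancillas and coherence between different pairs bring no further gain.

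Our argument exhibits one optimal strategy and does not classify all of them. It also relies on the constraints being exact, since only then do they collapse to Eq.~\eqref{eq:single}. Whether pairings remain optimal when the forbidden outcomes may occur with a small probability is left open.

\appendix

\section{Analytic common eigenvectors}\label{app:analytic}

Rellich's theorem states that a Hermitian matrix which depends analytically on a real parameter has, near each value of the parameter, analytic eigenvalues and an analytic orthonormal basis of eigenvectors; see Chap.~II, \S6 of Ref.~\cite{Kato}.

At a maximum and for real $g$ near zero, $M^{1/2}HM^{-1/2}$ and $M^{1/2}ZM^{-1/2}$ are commuting analytic Hermitian families. We apply the theorem to the first family and group the eigenvectors whose eigenvalue functions coincide. Except at isolated values of $g$, the span of each group is a full eigenspace and is thus invariant under the second family. By continuity it is invariant for all $g$.

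We then apply the theorem to the matrix of the second family within each group. This gives an analytic orthonormal basis of common eigenvectors, and multiplication by $M^{-1/2}$ gives the vectors $x^{(j)}$. All power series converge in a complex disk around zero, where Eq.~\eqref{eq:branches} holds by the identity theorem.

\section{Calculation of the variations}\label{app:variation}

Here we derive Eqs.~\eqref{eq:Q} and \eqref{eq:Lambdadot}. Throughout, Eq.~\eqref{eq:Gamma} holds, and $g$ and $z$ are nonzero.

\subsection{Second variation in an arbitrary direction}

Let $R(\tau)=R+\tau\dot R+\tau^2R_2+\dots$ and $S(\tau)=S+\tau\dot S+\tau^2S_2+\dots$ describe a curve in $\mathcal F$. At second order the constraints require
\begin{equation}\label{eq:order2}
 R_2^\dagger R+R^\dagger R_2=-\dot R^\dagger\dot R,\qquad
 S_2^\dagger S+S^\dagger S_2=-\dot S^\dagger\dot S,\qquad
 R_2^\dagger GS+R^\dagger GS_2=-\dot R^\dagger G\dot S .
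\end{equation}
By Eq.~\eqref{eq:L}, the second-order coefficient of $N(\tau)$ is
\begin{equation}
 N_2=\dot R^\dagger D\dot S+R_2^\dagger RN+R_2^\dagger GSL_2+NS^\dagger S_2+L_1^\dagger R^\dagger GS_2 .
\end{equation}
We insert it into $\mathcal Q=\|\dot N\|^2+2\re\tr(N^\dagger N_2)$. Since $L_2N^\dagger=N^\dagger L_1^\dagger=\Gamma^\dagger$, Eq.~\eqref{eq:order2} eliminates $R_2$ and $S_2$, and we obtain
\begin{equation}
 \mathcal Q=\|\dot N\|^2+2\re\tr\bigl(N^\dagger\dot R^\dagger D\dot S-\Gamma^\dagger\dot R^\dagger G\dot S\bigr)-\|\dot RN\|^2-\|\dot SN^\dagger\|^2 .
\end{equation}

For $V=\ii y_1y_2^\dagger$, Eq.~\eqref{eq:tangent} gives $\dot R=\ii u_1y_1^\dagger$ and $\dot S=\ii u_2y_2^\dagger$ with
\begin{equation}
 u_1=GS(S^\dagger G^2S)^{-1}y_2,\qquad u_2=GR(R^\dagger G^2R)^{-1}y_1 .
\end{equation}
Hence
\begin{equation}\label{eq:Qu}
 \mathcal Q=\|\dot N\|^2+2\re\bigl[u_1^\dagger(\bar\nu D-\bar\gamma G)u_2\bigr]-\beta_1\|u_1\|^2-\beta_2\|u_2\|^2 .
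\end{equation}

\subsection{Scalar products of the auxiliary vectors}

Define $p=\lambda\bG(\bG-g)^{-1}Yx$, with blocks $p_1$ and $p_2$. From this definition and from Eq.~\eqref{eq:YH} we get
\begin{equation}\label{eq:p}
 (\bG-g)p=\lambda\bG Yx,\qquad(\bD-h)p=\lambda\bG Y\bL x .
\end{equation}
Moreover, $Y^\dagger p=\lambda y$, and the first equation gives $Y^\dagger\bG p=y$. In blocks, these two relations read $R^\dagger p_1=\lambda y_1$, $S^\dagger p_2=\lambda y_2$, $R^\dagger Gp_2=y_1$ and $S^\dagger Gp_1=y_2$. They imply the orthogonal decompositions
\begin{equation}\label{eq:pu}
 p_1=\lambda Ry_1+u_1,\qquad p_2=\lambda Sy_2+u_2 .
\end{equation}

The first blocks of Eq.~\eqref{eq:p} are $Gp_2=gp_1+\lambda GSx_2$ and $Dp_2=hp_1+\lambda GSL_2x_2$, where $x_2=N^\dagger y_1/z$ by Eq.~\eqref{eq:y}. Multiplication by $p_1^\dagger$ yields
\begin{equation}\label{eq:pp}
 p_1^\dagger Gp_2=g\|p_1\|^2+\frac{\lambda\bar\nu}{z},\qquad
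 p_1^\dagger Dp_2=h\|p_1\|^2+\frac{\lambda\bar\gamma}{z}.
\end{equation}
With Eq.~\eqref{eq:scalars} we find $p_1^\dagger(\bar\nu D-\bar\gamma G)p_2=\beta_2\|p_1\|^2$. In the same way, the second blocks give $p_2^\dagger(\nu D-\gamma G)p_1=\beta_1\|p_2\|^2$. The two left-hand sides are complex conjugates, so $\beta_2\|p_1\|^2=\beta_1\|p_2\|^2$. In terms of $\rho=\|p\|^2/(\beta_1+\beta_2)$ we thus have
\begin{equation}\label{eq:rho}
 \|p_1\|^2=\rho\beta_1,\qquad\|p_2\|^2=\rho\beta_2,\qquad p_1^\dagger(\bar\nu D-\bar\gamma G)p_2=\rho\beta_1\beta_2 .
\end{equation}

Next, Eq.~\eqref{eq:L} gives $R^\dagger Du_2=L_1^\dagger y_1$ and $S^\dagger Du_1=L_2^\dagger y_2$. Expanding with Eqs.~\eqref{eq:pu} and \eqref{eq:yblocks}, we obtain
\begin{align}
 p_1^\dagger Gp_2&=u_1^\dagger Gu_2+\bar\lambda\alpha_1+\lambda\alpha_2,\label{eq:pGp}\\
 p_1^\dagger Dp_2&=u_1^\dagger Du_2+\bar\lambda\mu\alpha_1+\lambda\bar\mu\alpha_2-|\lambda|^2\nu .
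\end{align}
With the abbreviation $T=\alpha_1\beta_2+\alpha_2\beta_1-|\nu|^2$, Eqs.~\eqref{eq:scalars}, \eqref{eq:pu} and \eqref{eq:rho} lead to
\begin{equation}\label{eq:uu}
 u_1^\dagger(\bar\nu D-\bar\gamma G)u_2=\rho\beta_1\beta_2-|\lambda|^2T,\qquad
 \|u_k\|^2=\rho\beta_k-|\lambda|^2\alpha_k\quad(k=1,2).
\end{equation}

\subsection{Second variation of the probability}

From Eqs.~\eqref{eq:first} and \eqref{eq:yblocks} we have
\begin{equation}
 \dot N=\ii\bigl[(\mu-\bar\mu)\,y_1y_2^\dagger-\lambda Ny_2y_2^\dagger+\bar\lambda\,y_1y_1^\dagger N\bigr].
\end{equation}
Its squared norm is
\begin{align}
 \|\dot N\|^2&=4(\im\mu)^2\alpha_1\alpha_2+|\lambda|^2(\alpha_1\beta_1+\alpha_2\beta_2)
 +2\re\bigl[(\mu-\bar\mu)\nu\,(\lambda\alpha_2-\bar\lambda\alpha_1)-\lambda^2|\nu|^2\bigr]\nonumber\\
 &=4(\im\mu)^2\alpha_1\alpha_2-|\lambda|^2(\alpha_1\beta_1+\alpha_2\beta_2)+2\re(\lambda^2)\,T,\label{eq:Ndot}
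\end{align}
where the second line uses Eq.~\eqref{eq:balance}. We insert Eqs.~\eqref{eq:uu} and \eqref{eq:Ndot} into Eq.~\eqref{eq:Qu}. The terms with $\alpha_1\beta_1+\alpha_2\beta_2$ cancel, and the terms with $\rho$ combine to $-\rho(\beta_1-\beta_2)^2$. The coefficient of $T$ is $2\re(\lambda^2)-2|\lambda|^2=-4(\im\lambda)^2$. This is Eq.~\eqref{eq:Q}.

\subsection{First variation of the auxiliary function}

In the same direction we have
\begin{equation}
 \dot\Lambda=2\re\tr\bigl[(S^\dagger G^2S)^{-1}S^\dagger G^2\dot S\bigr]=-2\im\bigl(u_1^\dagger Gu_2\bigr).
\end{equation}
For real $g$ the numbers $\lambda$ and $z$ are real. Equations~\eqref{eq:pp} and \eqref{eq:pGp} then give $\im(u_1^\dagger Gu_2)=-\lambda\im\nu/z$, which proves Eq.~\eqref{eq:Lambdadot}.

\section{Infinite Schmidt rank}\label{app:infinite}

Let $d=\infty$. We first check that a best pairing exists. Since $f(a,b)\le\min(a,b)^2$, the pairs that contain an index larger than $n$ contribute at most $\sum_{i>n}\sigma_i^2$ to any pairing. Take a sequence of pairings whose weights approach the supremum. By a diagonal argument, it has a subsequence in which each pair is eventually present or eventually absent. The pairs that are eventually present form a pairing, and by the uniform tail bound its weight is the supremum. The construction of Sec.~\ref{sec:reduction} attains this weight.

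For the upper bound, let $\hat A_KG\hat B_K=0$ with $\hat B_K\ne0$. Choose an orthonormal basis of the closed range of $\hat B_K$, and let the isometry $S$ consist of its first $m$ vectors. The probability $w$ is at most the supremum over $m$ of $\|\hat A_K^{1/2}DS\|^2$. Because $\hat A_KGS=0$, each of these numbers is at most the right-hand side of Eq.~\eqref{eq:wS}.

For fixed $m$, that expression is continuous in the isometry $S$, since $G$ is bounded and injective. By truncating the columns of $S$ and orthonormalizing them again, we approximate $S$ by isometries supported on finitely many Schmidt vectors. For these, the finite-dimensional result bounds Eq.~\eqref{eq:wS} by the weight of a finite pairing, and hence by $W(\sigma)$. Therefore $w\le W(\sigma)$.

\end{document}
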